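# A short proof of the treewidth algorithm for Minimum Consistent Subset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian, Vasilakis and Wietheger proved that a minimum consistent subset of an edge-weighted, $c$-colored graph on $n$ vertices can be found in time $3^{c(\mathrm{tw}+1)}n^{\mathrm{tw}+O(1)}$. We give a short proof. One identity expresses the generating polynomial of the consistent subsets as a sum of products of vertex and edge factors, with at most $3^cn$ labels per vertex. The distributive law then evaluates this sum. The proof also counts the consistent subsets of every size, and it improves the running time on trees from $9^cn^{O(1)}$ to $3^cn^{O(1)}$.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices, treewidth $\mathrm{tw}$, edge weights $w\colon E\to\mathbb Q_{>0}$ and a coloring $\operatorname{col}\colon V\to[c]$. Write $d$ for shortest-path distance. A set $S\subseteq V$ is *consistent* if for every $v\in V$ there is an $s\in S$ with
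$$\operatorname{col}(s)=\operatorname{col}(v)\qquad\text{and}\qquad d(v,s)=d(v,S)<\infty .$$
The problem *Weighted Minimum Consistent Subset* asks whether there is a consistent set of size at most a given $k$. It goes back to Hart [9].

We discard unused colors, so $c\le n$. As in [8], a polynomial number of additions and comparisons of weights is absorbed in $n^{O(1)}$.

**Previous results.** Banik et al. [2] solved the problem on unweighted trees in time $2^{6c}n^{O(1)}$. The main theorem of Ganian, Vasilakis and Wietheger [8] solves it on all weighted graphs in time $3^{c(\mathrm{tw}+1)}n^{\mathrm{tw}+O(1)}$, which is $9^cn^{O(1)}$ on trees. They also rule out time $n^{o(\mathrm{tw})}$ under the Exponential Time Hypothesis, even for $c=2$.

To my knowledge, theirs is the only previous proof of this upper bound. Chakraborty, Ordyniak and Siebertz [6] later gave a fixed-parameter algorithm for the parameter $c$ plus bag-connected treewidth. That width is unbounded even on cycles, so their result does not imply the theorem of [8].

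**What is new.** The main contribution is a simpler proof of the theorem of [8]. We obtain it in the following stronger form.

> **Theorem.** In time $3^{c(\mathrm{tw}+1)}n^{\mathrm{tw}+O(1)}$ one can find a minimum consistent set and compute the polynomial
> $$P(z)=\sum_{S\text{ consistent}}z^{|S|}.$$

The proof in [8] is a dynamic program over a nice tree decomposition. Its states make promises about the unseen part of the solution, and their meaning is specified by a five-part invariant. It needs four transition rules, separate inductions for soundness and completeness, and the fast cover product algorithm at join nodes.

We need none of this machinery, because we finish all reasoning about distances and colors before a tree decomposition appears. The only outside result used, apart from computing shortest paths, is one that [8] also uses: a tree decomposition of width $\mathrm{tw}$ with $O(n)$ bags can be found in time $n^{\mathrm{tw}+O(1)}$ [1].

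Section 2 contains the whole proof. Section 3 gives two by-products: time $3^cn^{O(1)}$ on trees, and a polynomial-space version of the treedepth algorithm of [8].

**Credit for the ingredients.** Recording each vertex's distance to the solution and the colors seen at that distance is taken from [8]. Distance labels checked along edges appear in work on $r$-domination [4]. Inclusion–exclusion is a standard tool for domination constraints [11], and it also underlies the cover product [3]. Here it reduces to one use of the binomial theorem. Step 3 is ordinary variable elimination [7], which we prove in full.

## 2. Proof of the theorem

### Step 1. Consistency can be checked locally

Let $D_v$ be the set of finite distances from $v$ to vertices of $G$, so $|D_v|\le n$. An *arc* is an ordered pair $(u,v)$ of adjacent vertices. Given radii $r_v\in D_v$ for all $v$, call the arc $(u,v)$ *tight*, and write $u\to v$, if $r_v=r_u+w(uv)$.

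A *certificate* $(r,R)$ assigns to each vertex $v$ a radius $r_v\in D_v$ and a set $R_v\subseteq[c]$ such that:

- **(i)** $r_v\le r_u+w(uv)$ for every arc $(u,v)$;
- **(ii)** $R_v=\{\operatorname{col}(v)\}$ if $r_v=0$, and $R_v=\bigcup_{u\to v}R_u$ if $r_v>0$;
- **(iii)** $\operatorname{col}(v)\in R_v$ for every $v$.

**Lemma 1.** *The map $(r,R)\mapsto S=\{v:r_v=0\}$ is a bijection from certificates to consistent sets.*

*Proof.* Let $r$ satisfy (i), and let $S$ be its zero set. Summing (i) along a path from $s\in S$ to $v$ shows that the path has length at least $r_v$, with equality exactly when all its arcs are tight. Hence $r_v\le d(v,S)$, and $s$ has a tight path to $v$ if and only if $d(s,v)=r_v$.

Weights are positive, so $r$ strictly increases along tight arcs. Thus (ii) is a recursion in order of increasing radius. Its unique solution gives each $v$ the colors of the vertices of $S$ that have a tight path to $v$:
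$$R_v=\{\operatorname{col}(s): s\in S,\ d(s,v)=r_v\}.$$
Since $r_v\le d(v,S)$, this solution satisfies (iii) if and only if $r=d(\cdot,S)$ and $S$ is consistent. So the map takes values in the consistent sets and is injective.

It is also surjective. For consistent $S$, the radii $r_v=d(v,S)$ lie in $D_v$, have zero set $S$, and satisfy (i) by the triangle inequality. ∎

### Step 2. Signs reduce the check to single arcs

Only the union in (ii) involves more than two vertices at a time. We remove it by adding a third coordinate that carries a sign. The *labels* of a vertex $v$, and their values $a_v$, are:

- the *zero label* $(0,\{\operatorname{col}(v)\},\varnothing)$, with $a_v=z$;
- every triple $(r,R,T)$ with $r\in D_v\setminus\{0\}$, $\ T\subseteq R\subseteq[c]$ and $\operatorname{col}(v)\in R$, with $a_v=(-1)^{|R\setminus T|}$.

There are $3^c$ pairs $T\subseteq R\subseteq[c]$, so each vertex has at most $q:=3^cn$ labels. For an arc $(u,v)$ and labels $\lambda_u=(r_u,R_u,T_u)$ and $\lambda_v=(r_v,R_v,T_v)$, put
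$$
b_{uv}(\lambda_u,\lambda_v)=
\begin{cases}
1&\text{if } r_v<r_u+w(uv),\\
1&\text{if } r_v=r_u+w(uv)\text{ and }R_u\subseteq T_v,\\
0&\text{otherwise.}
\end{cases}
$$

**Lemma 2.** *With $\lambda$ ranging over all choices of one label per vertex,*
$$
P(z)=\sum_{\lambda}\ \prod_{v\in V}a_v(\lambda_v)\prod_{\text{arcs }(u,v)}b_{uv}(\lambda_u,\lambda_v).\tag{$*$}
$$

*Proof.* Fix the first two coordinates $(r,R)$ of all labels, and sum over the third coordinates. The pairs $(r,R)$ that occur are exactly those satisfying (iii) and the first half of (ii). If (i) fails, every term is zero. So assume (i), let $S$ be the zero set of $r$, and put $U_v=\bigcup_{u\to v}R_u$.

The product over arcs is $1$ if $U_v\subseteq T_v$ for all $v$, and $0$ otherwise. For $v\in S$ this inclusion is automatic, since no tight arc enters $v$. The other sets $T_v$ range independently, so $(r,R)$ contributes
$$
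z^{|S|}\prod_{v\notin S}\ \sum_{U_v\subseteq T\subseteq R_v}(-1)^{|R_v\setminus T|}.
$$
The inner sum is empty if $U_v\not\subseteq R_v$. It equals $(1-1)^{|R_v\setminus U_v|}=0$ if $U_v\subsetneq R_v$, and it equals $1$ if $U_v=R_v$. Hence $(r,R)$ contributes $z^{|S|}$ if it is a certificate, and $0$ otherwise. Now apply Lemma 1. ∎

### Step 3. Evaluate the sum

First compute all distances, and all comparisons between $r_v\in D_v$ and $r_u+w(uv)$ for $r_u\in D_u$. This takes polynomial time, and the weights are not used again.

Take a tree decomposition of width $\mathrm{tw}$ with $O(n)$ bags [1], and root it at an extra empty bag. Assign each factor of $(*)$ to one bag containing the vertices it depends on.

Now repeatedly take a leaf bag $X$, with parent $Y$. The vertices of $X\setminus Y$ lie in no other remaining bag, so their labels occur only in factors assigned to $X$. Multiply these factors and sum over the labels of $X\setminus Y$. The result is a table indexed by the labelings of $X\cap Y$. Assign this table to $Y$ as a new factor, and delete $X$ and its factors. By the distributive law, the total sum is unchanged. When only the root remains, its factor is $P(z)$.

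Each step enumerates at most $q^{\mathrm{tw}+1}$ labelings of $X$ and multiplies $O(n^2)$ factors for each. Every polynomial computed is a sum of at most $q^n$ terms $\pm z^j$ with $j\le n$, so its coefficients have $O(n\log q)=O(n^2)$ bits. The total time is therefore
$$q^{\mathrm{tw}+1}n^{O(1)}=3^{c(\mathrm{tw}+1)}n^{\mathrm{tw}+O(1)}.$$
Since $V$ is consistent, $P\ne0$. The least exponent $m$ occurring in $P$ is the minimum size of a consistent set, and comparing $m$ with $k$ decides the problem.

To find a minimum set, allow the zero label only on a set $W\subseteq V$. By the proof of Lemma 2, the right side of $(*)$ then counts only the consistent sets contained in $W$. Start with $W=V$ and go through the vertices, deleting each from $W$ if the coefficient of $z^m$ stays positive. This takes $n$ more evaluations. The final $W$ contains a consistent set $S$ of size $m$. Any vertex of $W\setminus S$ would have been deleted at its turn, so $W=S$. This proves the theorem. ∎

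## 3. Two by-products

Both results come from evaluating $(*)$ in a different way. A minimum set is then recovered as above.

**Corollary 3.** *On weighted trees, $P(z)$ and a minimum consistent set can be computed in time $3^cn^{O(1)}$.*

*Proof.* Extend $a_v$ by zero to all triples $(r,R,T)$ with $r\in D_v$ and $T\subseteq R\subseteq[c]$, and define $b_{uv}$ on them by the same formula. Encode $(R,T)$ as a word in $\{0,1,2\}^c$, whose $i$th letter says how many of $R,T$ contain $i$.

Sum out the leaves of $G$ one at a time. Removing a leaf $v$ with neighbor $u$ multiplies the current value $a_u(\lambda_u)$ by
$$\sum_{\lambda_v}b_{uv}(\lambda_u,\lambda_v)\,b_{vu}(\lambda_v,\lambda_u)\,a_v(\lambda_v).$$
When one vertex remains, its values sum to $P(z)$.

To perform an update, fix one of the at most $n^2$ pairs $(r_u,r_v)$, and let $x,y$ be the words of $u,v$. Then $b_{uv}b_{vu}$ is either constant or the indicator of one inclusion, $R_u\subseteq T_v$ or $R_v\subseteq T_u$. Inclusions are tested color by color, so $b_{uv}b_{vu}=\prod_{i=1}^cK(x_i,y_i)$ for a $3\times3$ zero-one matrix $K$. Following Yates [13], put $F_0(y)=a_v(r_v,y)$ and
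$$
F_i(x_1,\dots,x_i,y_{i+1},\dots,y_c)=\sum_{y_i}K(x_i,y_i)\,F_{i-1}(x_1,\dots,x_{i-1},y_i,\dots,y_c).
$$
Then $F_c(x)$ is the required sum over $y$. It is obtained for all $x$ with $O(c\,3^c)$ arithmetic operations. Summing over $r_v$ completes the update. ∎

An *elimination forest* of $G$ is a rooted forest on $V$ in which every edge of $G$ joins a vertex to one of its ancestors. The *treedepth* $\mathrm{td}$ is the least depth of such a forest, counted in vertices. The time bound below is proved in [8] using exponential-size tables. The space bound is the new part. It parallels a result of Pilipczuk and Wrochna for Dominating Set [12].

**Corollary 4.** *On unweighted graphs, $P(z)$ and a minimum consistent set can be computed in time $2^{O(\mathrm{td}^2+c\cdot\mathrm{td})}n^{O(1)}$ and polynomial space.*

*Proof.* An elimination forest of depth $\mathrm{td}$ can be found in time $2^{O(\mathrm{td}^2)}n^{O(1)}$ and polynomial space [10]. Every path in $G$ has fewer than $2^{\mathrm{td}}$ vertices [5]. Hence $|D_v|\le2^{\mathrm{td}}$, and each vertex has at most $2^{\mathrm{td}}3^c$ labels.

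Evaluate $(*)$ recursively, without tables. A call at $v$ receives the labels of the proper ancestors of $v$. For each $\lambda_v$ in turn, it multiplies $a_v(\lambda_v)$, the factors of the arcs between $v$ and its ancestors, and the results of the calls at the children of $v$. It returns the sum of these products. No edge joins two disjoint subtrees, so by distributivity $P(z)$ is the product of the results at the roots. There are at most $n(2^{\mathrm{td}}3^c)^{\mathrm{td}}$ loop iterations in total, and the recursion stack has polynomial size. ∎
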